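\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath}

\begin{document}

\title{Moduli Dilution and Generalized O'Raifeartaigh Models
with a Heavy Flaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flaton must be heavy to decay before nucleosynthesis, but light for
thermal inflation to last. For a conventional flaton this conflict leaves
GeV moduli with about $10^{-5}$ of the dark matter density, far above
observational limits. We show that the O'Raifeartaigh model of Berera and
Kephart does not inflate. We then construct one that does, in which the
flaton mass is independent of the exit temperature. The same superpotential
breaks SUSY at a realistic scale, and in supergravity it has a locally stable
de Sitter vacuum. With the standard estimates of moduli production, the
minimum abundance after one stage of thermal inflation falls by a factor of
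several hundred at 1 MeV for a generic K\"ahler potential, and by seven orders
of magnitude at 1 GeV for a sequestered one. In the second case present limits
are met for moduli from 1 MeV to 1 TeV, without a second stage or a
late-decaying inflaton. The cosmological constant remains tuned.
\end{abstract}

\maketitle

Supersymmetric theories that descend from strings generally contain moduli,
scalars with gravitational couplings and masses near the gravitino mass
$m_{3/2}$. Inflation leaves them far from their minima, and they decay late
\cite{moduli}. The limits on such relics are severe. Let $\xi$ be their
density before decay, in units of the dark matter density. For lifetimes near
$10^{14}$ s the microwave background requires
$\xi\lesssim10^{-11}$--$10^{-10}$ \cite{cmb}. A dilaton-like modulus has
lifetime $\tau\simeq8\times10^{14}\,{\rm s}\,({\rm GeV}/m_\Phi)^3$ \cite{ak},
so this limit falls at masses of a few GeV. For moduli that survive to the
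present, gamma-ray lines give roughly $\xi\lesssim\tau/10^{28}$ s
\cite{gamma}.

The usual remedy is thermal inflation \cite{ls}. A single stage, however,
cannot reduce $\xi$ below a minimum value, and that value is excluded over a
wide range of masses \cite{ahky,ak,cps}. The established ways around this are
an inflaton that is still decaying during thermal inflation \cite{ak}, or a
second stage \cite{ls,cps,kz}. Separately, Berera and Kephart \cite{bk}
proposed that one generalized O'Raifeartaigh superpotential \cite{or} could
drive thermal inflation, break SUSY and, when placed in supergravity (SUGRA),
leave a small dark energy. They did not construct the SUGRA model.

In this Letter we give a model that performs all three tasks and goes well
below the single-stage minimum. The key is a cubic term in the potential. It
makes the flaton heavy in the vacuum while leaving it very light at the origin.
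Scalars much heavier than the exit temperature are familiar from
Coleman--Weinberg supercooling \cite{witten}. Here the hierarchy comes from the
tree-level $F$-terms that break SUSY. We first review thermal inflation and
derive the minimum to be beaten. We then explain why the model of
Ref.~\cite{bk} fails, and work out the vacuum and thermal history of the new
one. Finally we embed it in SUGRA and give numerical values.

During thermal inflation a bath holds the flaton $\phi$ at the origin, where
its potential energy is $V_0=3H^2m_{Pl}^2$, with
$m_{Pl}=2.44\times10^{18}$ GeV. It is released at a temperature $T_c$,
oscillates as matter, and decays at a temperature $T_R$. We count moduli as in
Refs.~\cite{ls,ak}. A modulus $\Phi$ of mass $m_\Phi=m_{3/2}$ begins to
oscillate with amplitude $m_{Pl}$ at the temperature
$T_\Phi=(90/\pi^2g_*)^{1/4}(m_\Phi m_{Pl})^{1/2}$, after which
$\rho_\Phi/s=T_\Phi/8$. For $g_*=250$ this gives
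$\rho_\Phi=6.0\,(m_\Phi m_{Pl})^{1/2}T^3$. Later primordial reheating only
lowers this value, provided it precedes thermal inflation. In addition, the
coupling $V_0\Phi/m_{Pl}$ displaces $\Phi$ by $V_0/(m_\Phi^2m_{Pl})$, and the
exit turns this displacement into new oscillations. Just after the exit,
\begin{equation}
r\equiv\frac{\rho_\Phi}{V_0}
=\frac{6(m_\Phi m_{Pl})^{1/2}T_c^3}{V_0}
+\frac{V_0}{2m_\Phi^2m_{Pl}^2}.
\label{r}
\end{equation}
The ratio of modulus to flaton energy is constant until the flaton decays, so
\begin{equation}
\frac{\rho_\Phi}{s}=\frac34T_R\,r,\qquad
\xi=\frac{\rho_\Phi/s}{4.4\times10^{-10}\,{\rm GeV}}.
\label{xi}
\end{equation}
Nucleosynthesis is safe for $T_R=10$ MeV, which we adopt throughout. It
corresponds to a flaton width $\Gamma=4.5\times10^{-23}$ GeV.

Consider a conventional flaton, with
$V=V_0-m_0^2|\phi|^2+|\phi|^6/M_*^2$ and VEV $v$. Its mass in the vacuum is
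$m_\sigma=2m_0$, and $V_0=m_\sigma^2v^2/6$. If the thermal mass is at most $T$,
then $T_c\geq m_\sigma/2$. Couplings suppressed by $1/v$ give
$\Gamma\lesssim10^{-2}m_\sigma^3/v^2$, which means
$m_\sigma^5\gtrsim600\,\Gamma V_0$. The first term of Eq.~(\ref{r}) is then at
least $\frac34(m_\Phi m_{Pl})^{1/2}(600\,\Gamma)^{3/5}V_0^{-2/5}$. The minimum
of $XV_0^{-2/5}+YV_0$ is $1.82\,X^{5/7}Y^{2/7}$, and therefore
\begin{equation}
\xi\gtrsim\xi_{\rm conv}
=1\times10^{-5}\,(m_\Phi/{\rm GeV})^{-3/14}.
\label{floor}
\end{equation}
This is the type of bound found in Refs.~\cite{ahky,ak}. Replacing $|\phi|^6$
by $|\phi|^{14}$ gains only a factor of about two. Suppressing the soft masses
gains nothing, because we have already allowed $m_0$ to be as small as the
decay permits.

If $T_c$ could be chosen independently of $m_\sigma$, we could minimize
Eq.~(\ref{r}) at fixed $T_c$. The two terms are then equal, and
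\begin{equation}
r=\sqrt{12}\left(\frac{T_c^2}{m_\Phi m_{Pl}}\right)^{3/4},
\qquad V_0=r\,m_\Phi^2m_{Pl}^2.
\label{opt}
\end{equation}
Inflation starts when $\rho_\Phi=V_0$ and lasts $N=\frac13\ln(2/r)$ e-folds.
The abundance is
\begin{equation}
\xi=1\times10^{-12}
\left(\frac{T_c}{10^{-4}\,{\rm GeV}}\right)^{3/2}
\left(\frac{\rm GeV}{m_\Phi}\right)^{3/4}.
\label{new}
\end{equation}
Our task is to realize Eq.~(\ref{new}) with a flaton that is still heavy
enough to decay.

The superpotential of Ref.~\cite{bk} is
\begin{equation}
W=a\chi(\phi^2-M^2)+\lambda\eta\,\phi^{n+1}/m_{Pl}^{n-1},
\label{bk}
\end{equation}
with $n\geq2$ and $a=M/m_{Pl}\sim10^{-8}$. For light chiral multiplets the
leading thermal potential is \cite{dj}
\begin{equation}
\Delta V=\frac{T^2}{24}\Big(\sum_{\rm real\ scalars}m^2
+\sum_{\rm Weyl}m^2\Big)=\frac{T^2}{8}\sum_{ij}|W_{ij}|^2.
\label{thermal}
\end{equation}
With $W_{\chi\phi}=2a\phi$, the coefficient of $({\rm Re}\,\phi)^2$ at the
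origin is $a^2(T^2-2M^2)$. The origin therefore becomes unstable at
$T=\sqrt2M$, and not at $a^{1/2}M$ as stated in Ref.~\cite{bk}. At that
temperature the $\chi$ and $\phi$ multiplets alone carry radiation energy
$\pi^2M^4$, while $V_0\leq a^2M^4$. The ratio is at most
$a^2/\pi^2\sim10^{-17}$, so there is no inflation. Adding a strongly coupled
bath would repair this, but the result would be a conventional flaton with
$T_c\gtrsim m_\sigma$ up to a factor of order one.

Consider instead the generalized O'Raifeartaigh superpotential
\begin{equation}
W=\chi\,(f-a\phi^2-c\phi^3)+\lambda\eta\phi^2+h\phi Q\bar Q,
\label{model}
\end{equation}
with all parameters positive. The fields $Q$ and $\bar Q$ form the bath. They
are standard model singlets, so they need not have TeV soft masses. Write
$P(\phi)=f-a\phi^2-c\phi^3$. The conditions $W_\chi=P=0$ and
$W_\eta=\lambda\phi^2=0$ are incompatible, so SUSY is broken. The potential is
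\begin{equation}
V=|P|^2+\lambda^2|\phi|^4+|W_\phi|^2
+h^2|\phi|^2(|Q|^2+|\bar Q|^2).
\label{pot}
\end{equation}

We first find its global minimum. The last two terms vanish for $Q=\bar Q=0$
and $\eta=(2a+3c\phi)\chi/2\lambda$. Let $x_0$ be the positive root of $P$.
For $|\phi|>x_0$ we have $V>\lambda^2x_0^4$, which is the value at $\phi=x_0$.
For $0<|\phi|\leq x_0$ we have $|P(\phi)|\geq P(|\phi|)$, with equality only
for positive $\phi$. On the interval $(0,x_0)$ the stationarity condition is
\begin{equation}
2\lambda^2=P(x)\,(2a+3cx)/x^2.
\end{equation}
The right side decreases monotonically from infinity to zero. There is thus
exactly one minimum in $\phi$, at a positive value $v$.

We work in the regime $v\ll x_0$, which is opposite to that of
Ref.~\cite{bk}. Setting $\phi=\varphi/\sqrt2$ on the real axis,
\begin{gather}
V=f^2-\tfrac12B\varphi^2-\tfrac13A\varphi^3
+\tfrac14\lambda^2\varphi^4,\label{real}\\
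B=2af,\qquad A=3cf/\sqrt2.\nonumber
\end{gather}
For $B\ll A^2/\lambda^2$ the cubic and quartic terms fix the vacuum:
\begin{equation}
v=\frac{A}{\sqrt2\lambda^2},\quad
m_\sigma=\frac{A}{\lambda},\quad
V_0=\frac{A^4}{12\lambda^6}=\frac{m_\sigma^2v^2}{6}.
\label{vac}
\end{equation}
The relative corrections are of order $B/m_\sigma^2$ and $V_0/f^2$, both below
$10^{-7}$ in our examples. The phase of $\phi$ has mass $\sqrt3m_\sigma$. The
scalar $\eta$ and the Dirac fermion built from $\eta$ and $\phi$ have mass
$\sqrt2m_\sigma$, and $Q,\bar Q$ have mass $hv$. Only the pseudomodulus, which
is mostly $\chi$, and the goldstino are massless. Both are removed below.

Since $F_\chi\simeq f\gg V_0^{1/2}$, the scale of SUSY breaking is a free
parameter. This ordering is also needed for cosmology. With
$f^2=3m_{3/2}^2m_{Pl}^2$, the second term of Eq.~(\ref{r}) equals
$3V_0/2f^2$, which must be tiny.

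We now turn to finite temperature. We assume that primordial reheating
populates $\phi$, $Q$ and $\bar Q$ at the temperature of the visible sector.
They are relativistic, so they keep their thermal distributions even if they
later decouple. By Eq.~(\ref{thermal}), the mass of $\varphi$ at the origin is
\begin{equation}
m_T^2=\tfrac14h^2T^2-m_0^2,\qquad m_0^2=B-m_s^2,
\end{equation}
where $m_s$ is the soft mass obtained below from SUGRA. The squared mass in
the imaginary direction is larger by $2B$. The origin becomes unstable at
\begin{equation}
T_c=2m_0/h.
\label{tc}
\end{equation}
The one-loop free energy of the bath is concave in $|\phi|^2$, so its slope
never exceeds $h^2T^2/4$. Below $T_c$ there is therefore no barrier between the
origin and $v$. Equations (\ref{vac}) and (\ref{tc}) give the separation we
wanted: $B$ sets the exit temperature, while $A$ and $\lambda$ set $V_0$ and
$m_\sigma$.

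The cubic term also allows tunnelling above $T_c$. This must not produce large
runaway bubbles, because their collisions leave a relativistic flaton gas
\cite{mgk} and would invalidate Eq.~(\ref{xi}). The thermal bounce exponent for
a cubic potential is $S=43.7\,m_T^3/(A^2T)$ \cite{linde}. Since $\dot T=-HT$,
the nucleation rate $\sim m_T^4e^{-S}$ grows at the rate
\begin{equation}
\beta=HS\left(\frac{3h^2T^2}{4m_T^2}-1\right)
\geq\frac{43.7\,h\,m_0H}{A^2}\,m_T.
\end{equation}
The inequality uses $h^2T^2/4\geq m_T^2$ and $hT/2\geq m_0$. We impose
\begin{equation}
A^2\leq40\,h\,m_0H,\qquad H\ll m_0,
\label{exit}
\end{equation}
so that $\beta>m_T$. The converted fraction of space,
$\sim8\pi(m_T/\beta)^4e^{-S}$, then stays small until $S$ is a few, that is,
until $m_T^3\sim m_0^2H$. At that time bubbles form at separations
$\sim\beta^{-1}$, no larger than their initial size $\sim m_T^{-1}$. They have
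no room to accelerate.

Two one-loop effects could hasten the exit. First, the term
$-(T/3\pi)(h^2\varphi^2/2+h^2T^2/4)^{3/2}$ from the bath scalars contains the
quartic $-h^3\varphi^4/16\pi$. Its bounce exponent \cite{linde} at
$m_T^3=m_0^2H$ is $120\,h^{-2}(H/m_0)^{1/3}$. This exceeds 4 in all our
examples, so the quartic does not trigger a significantly earlier transition.
Second, the unequal masses of the two components of $\phi$ induce a tadpole
$-t\varphi$ with $t\simeq Am_0T/4\pi$. It removes the barrier when
$m_T^4=4At$. By Eq.~(\ref{exit}), this raises the exit temperature by a
fraction of at most about $2.5(H/m_0)^{1/2}$. The shift is 10\% in our 1 GeV
example and about one third at 1 TeV, and we neglect it.

For $a=0$ the model has a $Z_3$ symmetry and three degenerate vacua, separated
by walls of tension $\sim m_\sigma v^2$. The term in $a$ raises two of these
vacua by $3Bv^2/2$. Any walls collapse under this pressure \cite{ggk} when the
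expansion rate falls to $\sim B/m_\sigma$, which is far above $\Gamma$. They
then carry a fraction $\sim6H^2/B\ll1$ of the energy.

Reheating can proceed through operators that are cubic in the flaton sector,
and so give no tree-level mass at the origin. An example is a coupling to the
muon,
\begin{equation}
\Delta W=\left(\frac{\phi^3}{M_1^3}
+\frac{\eta\phi^2}{M_2^3}\right)H_dL_2\bar E_2.
\label{portal}
\end{equation}
If the first term supplies a fraction $\epsilon$ of the muon mass, the flaton
has Yukawa coupling $3\epsilon m_\mu/\sqrt2v$, and
\begin{equation}
\Gamma=\frac{9\epsilon^2m_\mu^2m_\sigma}{16\pi v^2}.
\label{width}
\end{equation}
For $M_2\sim M_1$ the phase of $\phi$ and the scalar $\eta$ decay at comparable
rates. We fix $\epsilon$ by $T_R=10$ MeV and check that it is less than one.

It remains to include gravity. Add a constant $w$ to $W$, and in units
$m_{Pl}=1$ take the sequestered K\"ahler potential \cite{amsb}
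\begin{gather}
K=-3\ln(\Omega/3),\qquad
\Omega=3-k-\sum_i|y_i|^2,\nonumber\\
k=|\chi|^2-|\chi|^4/4\Lambda^2,
\label{K}
\end{gather}
where $y_i=(\phi,\eta,Q,\bar Q)$ and $f\ll\Lambda^2\ll1$. The quartic term is
the usual stabilizer generated by heavy O'Raifeartaigh fields \cite{kl}. Let
$F_C$ be the auxiliary field of the conformal compensator. The shifts
$F^i\to F^i-y_iF_C$ and
$F^\chi\to F^\chi-(k_{\bar\chi}/k_{\chi\bar\chi})F_C$ diagonalize the auxiliary
Lagrangian. Eliminating the auxiliary fields gives exactly
\begin{equation}
V=\frac{9}{\Omega^2}\left[\sum_i|W_i|^2
+\frac{|P|^2}{k_{\chi\bar\chi}}-\frac{|E|^2}{D}\right],
\label{sugra}
\end{equation}
where
\begin{align}
E&=3W-\sum_iy_iW_i-k_{\bar\chi}P/k_{\chi\bar\chi}\nonumber\\
&=3w+\chi(3f-a\phi^2)-k_{\bar\chi}P/k_{\chi\bar\chi},\nonumber\\
D&=3-k+|k_\chi|^2/k_{\chi\bar\chi}.
\end{align}
The couplings $\lambda$ and $h$ cancel from $E$, because they multiply terms
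cubic in the $y_i$. Thus $\eta$, $Q$ and $\bar Q$ enter the bracket just as in
Eq.~(\ref{pot}). To second order in $\chi$, the last two terms of the bracket
are
\begin{equation}
|P|^2\left(1+\frac{|\chi|^2}{\Lambda^2}\right)
-\frac13\left|3w+\chi(2f+c\phi^3)\right|^2.
\end{equation}
This is minimized at $\chi\simeq2w\Lambda^2/f$, where
$m_\chi\simeq f/\Lambda$. For $w\sim f$, substituting back changes $A$ and $B$
only by relative amounts of order $\Lambda^2$. Equation (\ref{vac}) therefore
survives.

The Hessian of the bracket is positive definite at this point. To see this,
use $W_\phi$ in place of $\eta$ as a coordinate, which is allowed since
$v\neq0$. The $W_\phi$, $Q$ and $\bar Q$ directions then decouple and are
positive. The mixed $\chi\phi$ entries are of order $V_0/v$. This is smaller
than $m_\chi m_\sigma$ by a factor $\sim\Lambda V_0^{1/2}/f\ll1$, so the
remaining block is also positive.

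The minimum value of the bracket is $f^2-3w^2$ to leading order, and it passes
through zero with nonzero slope at $w\simeq f/\sqrt3$. There the prefactor
$9/\Omega^2$ only rescales the Hessian. By the implicit function theorem, a
nondegenerate minimum persists when $w$ is lowered slightly to give the
observed dark energy. We thus have a locally stable de Sitter vacuum, with all
scalars massive and with the goldstino absorbed by a gravitino of mass
$f/\sqrt3$. This realizes the cancellation proposed in Ref.~\cite{bk}.

Equation (\ref{sugra}) contains no $|\phi|^2$ term of order $m_{3/2}^2$. It has
only $2H^2|\phi|^2$ from the prefactor and the negligible
$4a^2|\chi\phi|^2$. The leading soft mass comes from anomaly mediation
\cite{amsb}. The fields $\phi$, $Q$ and $\bar Q$ each have anomalous dimension
$\gamma=h^2/16\pi^2$, with $d\gamma/d\ln\mu=6\gamma^2$. Hence
\begin{equation}
m_s^2=\frac12m_{3/2}^2\frac{d\gamma}{d\ln\mu}
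=3\left(\frac{h^2}{16\pi^2}\right)^2m_{3/2}^2.
\label{ms}
\end{equation}
This is positive, and it scales as $h^4$ while the squared thermal mass scales
as $h^2$. For $h\leq20\,T_c/m_{3/2}$, Eqs.~(\ref{tc}) and (\ref{ms}) give
$m_s\leq0.44\,m_0$. The exit temperature can therefore lie far below $m_{3/2}$
with no cancellation between $B$ and $m_s^2$.

For a generic K\"ahler potential, $\Omega$ also contains terms
$|\chi|^2|y_i|^2$, which we take to give positive squared masses. Then
$m_s\sim m_{3/2}$. The vacuum is hardly affected, since $m_s\ll m_\sigma$, but
without tuning we must take $m_0\sim m_{3/2}$.

We can now fix the parameters. In the sequestered case we choose
\begin{align}
T_c&=10^{-4}\max({\rm GeV},\,m_\Phi),\nonumber\\
h&=\min(0.2,\;20\,T_c/m_\Phi).
\label{family}
\end{align}
In the generic case we choose $m_0=m_\Phi$ and $h=0.3$. Equation (\ref{opt})
gives $V_0$, and we saturate the bound on $A$ in Eq.~(\ref{exit}). Then
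$m_\sigma=(12V_0A^2)^{1/6}$ and $\lambda=A/m_\sigma$, and Eq.~(\ref{width})
gives $\epsilon$. The results are in Table~\ref{tab}.

\begin{table*}
\caption{Examples with $T_R=10$ MeV and $m_\Phi=m_{3/2}$. Dimensionful
entries are in powers of GeV. The last row is the minimum (\ref{floor}) for a
conventional flaton.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
K\"ahler potential & generic & sequestered & sequestered & sequestered\\
$m_\Phi$ & $10^{-3}$ & $10^{-2}$ & $1$ & $10^{3}$\\
\hline
$h$ & $0.3$ & $0.2$ & $2\times10^{-3}$ & $2\times10^{-3}$\\
$m_0$ & $10^{-3}$ & $10^{-5}$ & $10^{-7}$ & $10^{-4}$\\
$T_c$ & $6.7\times10^{-3}$ & $10^{-4}$ & $10^{-4}$ & $0.1$\\
$V_0$ & $3.2\times10^{16}$ & $1.1\times10^{15}$ & $3.3\times10^{17}$
 & $5.9\times10^{25}$\\
$H$ & $4.3\times10^{-11}$ & $7.7\times10^{-12}$ & $1.4\times10^{-10}$
 & $1.8\times10^{-6}$\\
$A$ & $7.1\times10^{-7}$ & $2.5\times10^{-8}$ & $1.0\times10^{-9}$
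 & $3.8\times10^{-6}$\\
$\lambda$ & $9.4\times10^{-8}$ & $1.8\times10^{-8}$ & $8.2\times10^{-10}$
 & $8.2\times10^{-9}$\\
$m_\sigma$ & $7.6$ & $1.4$ & $1.3$ & $470$\\
$v$ & $5.8\times10^{7}$ & $5.6\times10^{7}$ & $1.1\times10^{9}$
 & $4.0\times10^{10}$\\
$\epsilon$ & $0.003$ & $0.007$ & $0.15$ & $0.28$\\
$N$ & $11$ & $14$ & $15$ & $13$\\
\hline
$\xi$ & $9\times10^{-8}$ & $3\times10^{-11}$ & $1\times10^{-12}$
 & $2\times10^{-10}$\\
$\xi_{\rm conv}$ & $4\times10^{-5}$ & $3\times10^{-5}$ & $1\times10^{-5}$
 & $2\times10^{-6}$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Along the family (\ref{family}) every quantity is a power of $m_\Phi$ between
adjacent sequestered columns. The conditions $H\ll m_0$, $m_\sigma>2m_\mu$ and
$\epsilon<1$ therefore hold throughout. They continue to hold down to 1 MeV,
where $m_\sigma=0.7$ GeV. Equation (\ref{new}) gives
\begin{equation}
\xi\simeq10^{-12}\max\left(\frac{m_\Phi}{\rm GeV},
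\frac{\rm GeV}{m_\Phi}\right)^{3/4}
\label{final}
\end{equation}
for $1\,{\rm MeV}\leq m_\Phi\leq1\,{\rm TeV}$. Between 0.1 and 10 GeV this is
below $6\times10^{-12}$, and so below the strongest microwave background limit.
Below 0.1 GeV the gamma-ray limit is
$\xi\lesssim8\times10^{-11}(0.1\,{\rm GeV}/m_\Phi)^3$, which is also met. Above
10 GeV the moduli decay before recombination, with
$\rho_\Phi/s<10^{-19}$ GeV. This is well below the spectral distortion and
nucleosynthesis limits \cite{cmb,bbn}.

In summary, the superpotential (\ref{model}) breaks SUSY with $\sqrt f$ between
about $10^8$ and $10^{11}$ GeV, has a locally stable de Sitter vacuum in SUGRA,
and drives 11 to 15 e-folds of thermal inflation. Its flaton is $10^3$ to
$10^4$ times heavier than the exit temperature. This removes the conflict
behind Eq.~(\ref{floor}). The minimum moduli abundance falls by up to seven
orders of magnitude, and a single stage suffices in the mass range where it
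previously failed.

Several limitations should be stated. The cosmological constant is tuned
through $w$. The couplings $a$, $c$ and $\lambda$ are small, with
$a\sim10^{-33}$ in the 1 GeV example. They are protected by
non-renormalization, but we have not explained them. Equation (\ref{final})
assumes strong sequestering. The moduli must sit with $\chi$ in the hidden part
of Eq.~(\ref{K}). Contact terms, gravitational loops and the completion of
Eq.~(\ref{portal}) must all leave $m_s$ below $m_0$, which is as small as
$10^{-7}m_{3/2}$. The generic example needs no such suppression relative to
$m_{3/2}$.

The abundances are also leading-order estimates, made with the same assumptions
as the bound (\ref{floor}). They scale linearly with the initial modulus
amplitude and with its coupling to $V_0$, both of which we set to one in Planck
units. Near a few GeV the margin is only about an order of magnitude, so these
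factors matter there. We have not computed the nonlinear evolution of the
flaton after the exit, or the nonthermal production of $Q$ and of the flaton's
fermionic partners. Finally, any earlier baryon asymmetry is diluted along with
the moduli. Generating it after the exit is the natural next problem for these
models.

\end{document}
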